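# Degenerate flag varieties of the orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin, Finkelberg and Littelmann proved that the PBW degenerate flag varieties of $Sp_{2n}$ are flat degenerations of flag varieties, are normal, Gorenstein and Frobenius split, have rational singularities, and satisfy a Borel–Weil–Bott theorem. We prove these statements in the remaining classical types $B_n$ and $D_n$, for all ranks and all weights. We also determine the defining relations of the PBW graded modules in these types.

## 1. Introduction

Let $G$ be a simply connected simple group over an algebraically closed field $\Bbbk$, with Borel subgroup $B$, maximal torus $T$ and opposite unipotent subgroup $N^-$. Let $V_\lambda$ be the Weyl module with highest weight vector $v_\lambda$, and let $\mathcal F_\lambda=G[v_\lambda]$ be the flag variety.

The PBW filtration is $V_{\lambda,\le s}=U_{\le s}(\mathfrak n^-)v_\lambda$, with divided powers in positive characteristic. The associated graded space $V^a_\lambda$ is a module over $G^a=B\ltimes\mathfrak n^-$, where $\mathfrak n^-=\mathfrak g/\mathfrak b$ is regarded as a vector group. Feigin's *degenerate flag variety* [Fe] is
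$$\mathcal F^a_\lambda=\overline{G^a[v_\lambda]}\subset\mathbb P(V_\lambda^a).$$

### Previous results

In type $C$, Feigin, Finkelberg and Littelmann [FFiL] proved the properties listed in the abstract. They also showed that $\mathcal F^a_\lambda$ is a local complete intersection with terminal singularities. Type $A$ is treated in [Fe, FF]. These results rest on the injectivity of the Cartan map
$$V^a_{\lambda+\mu}\longrightarrow V^a_\lambda\otimes V^a_\mu,\qquad v_{\lambda+\mu}\mapsto v_\lambda\otimes v_\mu, \tag{1}$$
proved in types $A$ and $C$ in [FFoL1, FFoL2]. Later work established the following.

- In types $A$ and $C$, $\mathcal F^a_\lambda$ is a Schubert variety [CL, CLL]. Intermediate symplectic degenerations are treated in [BCFF].
- There are polyhedral PBW bases for $G_2$ and $D_4$ [Go], and for $B_3$ and some special families of weights of $B_n$ [BaK]. Their geometric consequences follow from [FFoL3].
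- Hague [Ha], using [LMP], proved that the ring $\bigoplus_d(V^a_{d\lambda})^*$ is Frobenius split in all classical types. In types $B$ and $D$ he left open whether (1) is injective, whether this ring is Noetherian, and whether it is the coordinate ring of $\mathcal F^a_\lambda$.
- In types $B$ and $D$ there are results in all ranks for certain *weighted* filtrations [Ma, EFFS, Fo]. These define different degenerations.

To my knowledge, the case of $\mathcal F^a_\lambda$ itself in types $B_n$ and $D_n$ has remained open.

### New results

From now on $G=\mathrm{Spin}_m$ with $m\ge5$. The characteristic is arbitrary unless stated otherwise.

**Theorem A.** *The map (1) is injective for all dominant $\lambda,\mu$.*

**Theorem B.** *Let $\lambda\ne0$ be dominant and $Y=\mathcal F^a_\lambda$.*

1. *$Y$ depends only on the support of $\lambda$ and is a flat degeneration of $\mathcal F_\lambda$.*
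2. *$Y$ is projectively normal and arithmetically Cohen–Macaulay. In every characteristic $p>0$ it is globally $F$-regular, hence Frobenius split. In characteristic $0$ it has rational, canonical singularities.*
3. *$Y$ is a Gorenstein Fano variety. Its anticanonical bundle has weight $2\rho_\lambda$, the sum of the positive roots not orthogonal to $\lambda$.*
4. *Let $\mu$ be dominant with support contained in that of $\lambda$. There is a natural morphism $Y\to\mathbb P(V^a_\mu)$, and the pullback $\mathcal L_\mu$ of $\mathcal O(1)$ satisfies*
$$H^0(Y,\mathcal L_\mu)=(V^a_\mu)^*,\qquad H^{>0}(Y,\mathcal L_\mu)=0.$$

**Theorem C.** *In characteristic $0$, $V^a_\lambda$ is the quotient of $S(\mathfrak n^-)$ by the ideal generated by the spaces $U(\mathfrak b)\circ f_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}$, $\alpha>0$. Here $f_\alpha$ is a root vector of weight $-\alpha$.*

The complete intersection statement of [FFiL] does not extend: it fails for $\lambda=\omega_2$ whenever $m\ge7$ (§10). We do not decide whether the singularities are terminal, and we do not treat $F_4,E_6,E_7,E_8$.

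### Method

Theorem A amounts to a lower bound for the dimension of a product of spaces of polynomials. We degenerate these spaces a second time (§3). The product then becomes a *sum* of spaces of sections on a Bott–Samelson variety of type $D_m$. An Euler characteristic bounds the dimension of this sum from below (§4), and a telescoping identity shows that it equals $\dim V_\lambda$ (§5).

The use of a group of larger rank follows [CL, EFFS]. Our Bott–Samelson variety is an orthogonal analogue of the resolution in [FFiL].

We use two standard facts, valid in every characteristic.

**(R)** Sections of an ample line bundle on a flag variety restrict surjectively to any Richardson variety [BK, §§1.2, 2.3].

**(BS)** Let $Z$ be the Bott–Samelson variety of an arbitrary word. Let $\pi_j$ be its natural map to the generalized Grassmannian attached to the $j$-th letter. If all $n_j\ge0$, then $\bigotimes_j\pi_j^*\mathcal O(n_j)$ has no higher cohomology. Its sections are spanned by products of sections pulled back from the bundles $\mathcal O(1)$ ([LLM]; see also [BK, §§2.3, 3.1]).

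## 2. Initial forms

Regard $R_\lambda=H^0(G/B,\mathcal L_\lambda)=V_\lambda^*$ as a space of functions on the big cell $N^-o$, where $o$ is the base point. The *initial form* $\mathrm{in}(f)\in\Bbbk[\mathfrak n^-]$ of a function is the lowest nonzero term of its Taylor expansion at $o$. Let $P_\lambda$ be the span of the initial forms of $R_\lambda$. A product of spaces of polynomials always means the span of the products. Then
$$\dim P_\lambda=\dim V_\lambda,\qquad P_\lambda P_\mu\subset P_{\lambda+\mu}.$$

A section annihilates $V_{\lambda,\le s}$ exactly when it vanishes to order $>s$ at $o$. Hence $P_\lambda=(V^a_\lambda)^*$, and multiplication is dual to (1). Moreover $\mathcal F^a_\lambda$ is the closure of the image of $\mathfrak n^-$ under the linear system $P_\lambda$; see [Ha, §§3, 5]. So Theorem A is equivalent to
$$P_\lambda=\prod_iP_{\omega_i}^{\langle\lambda,\alpha_i^\vee\rangle}\quad\text{for all dominant }\lambda. \tag{2}$$

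Put $n=\lfloor m/2\rfloor$ and $r=\lceil m/2\rceil$. Let $V$ have basis $w_1,\dots,w_m$ and quadratic form $\sum_{i\le r}x_ix_{m+1-i}$. A subspace is *isotropic* if the quadratic form vanishes on it. Then $G/B$ is a component of the variety of isotropic flags $U_1\subset\dots\subset U_n$, and $o$ is the flag $U_k=\langle w_1,\dots,w_k\rangle$.

Near $o$, the space $U_k$ has a unique basis of the form
$$w_i+\sum_{j\le m-k}y_{ij}w_{m+1-j}\qquad(i\le k).$$
The differential $c_{ij}$ of $y_{ij}$ at $o$ does not depend on $k$. The $c_{ij}$ indexed by
$$\Pi=\{(i,j):1\le i<j,\ i+j\le m\}$$
are linear coordinates on $\mathfrak n^-$. We have $c_{ji}=-c_{ij}$ and $c_{ii}=0$, by isotropy for $i,j\le n$ and by convention otherwise.

For $k\le r$, let $S_k$ be the span of the principal Pfaffians $\mathrm{Pf}_I$ of $(c_{ij})_{i,j\le k}$, including $\mathrm{Pf}_\emptyset=1$.

Put $\varpi_k=\epsilon_1+\dots+\epsilon_k$, so that $\mathcal L_{\varpi_k}=\det U_k^*$. Put $\varpi=\omega_n=\frac12\varpi_n$. In §§3–5 we fix a dominant weight with $\lambda_n\ge0$ and write
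$$\lambda=\sum_{k<n}a_k\varpi_k+h\varpi,\qquad a_k=\lambda_k-\lambda_{k+1},\quad h=2\lambda_n.$$

## 3. A second degeneration

Let $\Bbbk^{2l}$ have hyperbolic basis $e_1,\dots,e_l,f_1,\dots,f_l$, and let $OG(k,2l)$ be its isotropic Grassmannian. Let $O_l$ be the component of $OG(l,2l)$ containing $\langle e_1,\dots,e_l\rangle$. On the standard chart of alternating matrices, the sections of $\mathcal O_{O_l}(1)$ are spanned by the principal Pfaffians.

For $k<l$, the standard chart of $OG(k,2l)$ consists of the spaces $U$ with basis
$$e_i+\sum_{j\le k}(C-A'A^T)_{ij}f_j+\sum_{s>k}(A_{is}f_s+A'_{is}e_s)\qquad(i\le k).$$
Here $C$ is alternating, and $A,A'$ are arbitrary matrices with columns indexed by $k<s\le l$. Let
$$\Gamma_{k,l}=H^0(OG(k,2l),\det U^*)\subset\Bbbk[C,A,A'].$$
The torus action shows that $\Gamma_{k,l}$ is graded by the degree in $(C,A)$. It is also stable under $(C,A,A')\mapsto(C,Ag,A'g^{-T})$ for $g\in GL_{l-k}$.

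Suppose $l=k+1$, and write $z,z'$ for the columns $A,A'$. One of the two maximal isotropic spaces containing $U$ has alternating matrix $C$ bordered by $z$. After exchanging $e_{k+1}$ and $f_{k+1}$, the other has matrix $C'=C+zz'^T-z'z^T$ bordered by $z'$. The product of their Pfaffian bundles is $\det U^*$. Hence
$$\mathrm{Pf}_I(C,z)\,\mathrm{Pf}_J(C',z')\in\Gamma_{k,k+1}\qquad(I,J\subset\{1,\dots,k+1\}). \tag{3}$$

Now let $l=m-k>k$ and $\beta_k=\sum_{k<s\le r}\mathsf E_{s,m+1-s}$, where the $\mathsf E_{st}$ are matrix units. Embed $V$ isometrically in $\Bbbk^{2l}$ by
$$w_i\mapsto e_i,\quad w_{m+1-i}\mapsto f_i\quad(i\le k),\qquad \sum_{k<s\le l}x_sw_{m+1-s}\mapsto\sum_{k<s\le l}\big(x_sf_s+(x\beta_k)_se_s\big).$$
Then $U_k$ lies in the locus $A'=A\beta_k$, and the entries of $(C\,|\,A)$ have linear terms $c_{ij}$ at $o$. When taking initial forms we identify these entries with the $c_{ij}$.

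For $\varphi\in\Gamma_{k,m-k}$, let $\varphi_j$ be its part of degree $j$ in $A'$. For $k<n$ and a square matrix $\beta$, put
$$M_k=\{\varphi_0(C,A):\varphi\in\Gamma_{k,m-k}\},$$
$$Q_k(\beta)=\{\varphi_1(C,A,A\beta):\varphi\in\Gamma_{k,m-k},\ \varphi_0=0\}.$$

**Lemma 1.** *We have $M_k+Q_k(\beta_k)\subset P_{\varpi_k}$ for $k<n$, and $S_r\subset P_\varpi$.*

*Proof.* We may take $\varphi$ homogeneous of degree $d$ in $(C,A)$. Its pullback to $G/B$ is $\sum_j\varphi_j(C,A,A\beta_k)$, and the $j$-th summand is homogeneous of degree $d+j$. The first nonzero summand is therefore the initial form. This proves the first inclusion.

The second inclusion is clear for even $m$. For odd $m$, use the embedding above with $k=n$. Then $\mathcal L_\varpi$ is the Pfaffian bundle of the member of $O_{n+1}$ containing $U_n$, whose matrix is $C$ bordered by $z$. ∎

For $t\ne0$, define an automorphism $\tau_t$ of $\Bbbk[\mathfrak n^-]$ by
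$$c_{i,m+1-s}\longmapsto c_{i,m+1-s}+t^{\,s-n-1}c_{is}\qquad(1\le i<s\le n),$$
fixing the other variables. It is linear of determinant $1$.

For a finite-dimensional space $W$ of polynomials, put $W^\circ=\lim_{t\to0}\tau_tW$, the limit being taken in a Grassmannian. Thus $W^\circ$ consists of the limits of families $f_t\in\tau_tW$, and
$$\dim W^\circ=\dim W,\qquad W_1^\circ W_2^\circ\subset(W_1W_2)^\circ.$$

**Lemma 2.** *The spaces $M_k$ and $S_r$ are $\tau_t$-stable, and $P_{\varpi_k}^\circ\supset M_k+S_{k+1}^2$ for $k<n$.*

*Proof.* The variables occurring in $S_r$ are fixed by $\tau_t$. For given $k$, the map $\tau_t$ fixes $C$ and sends $A$ to $Ag_t$, where
$$g_t=1+\sum_{k<s\le n}t^{s-n-1}\mathsf E_{s,m+1-s}.$$
By the $GL$-stability of $\Gamma_{k,m-k}$, it preserves $M_k$ and sends $Q_k(\beta_k)$ to $Q_k(g_t\beta_kg_t^T)$. Rescaling $\beta$ does not change $Q_k(\beta)$, and
$$t^{n-k}g_t\beta_kg_t^T=t^{n-k}\beta_k+\sum_{k<s\le n}t^{s-k-1}\mathsf E_{ss}\ \longrightarrow\ \mathsf E_{k+1,k+1}.$$
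Therefore $P^\circ_{\varpi_k}\supset M_k+Q_k(\mathsf E_{k+1,k+1})$.

The subvariety $OG(k,2k+2)\subset OG(k,2(m-k))$ is a Richardson variety. It is cut out by orthogonality to the $f_s$ and to the $e_s$ with $s\ge k+2$. By (R), the section (3) extends to some $\varphi\in\Gamma_{k,m-k}$.

We may take $\varphi$ invariant under the torus that scales the columns $A_s,A'_s$ inversely, for $s\ge k+2$. Once those $A'_s$ are set to zero, $\varphi$ no longer depends on the corresponding $A_s$, and so it equals (3). There are two cases.

- If $k+1\notin J$, then $\varphi_0=\mathrm{Pf}_I\mathrm{Pf}_J$.
- If $k+1\in J$, then $\varphi_0=0$ and $\varphi_1(C,A,A\mathsf E_{k+1,k+1})=\mathrm{Pf}_I\mathrm{Pf}_J$.

Thus $S_{k+1}^2\subset M_k+Q_k(\mathsf E_{k+1,k+1})$. ∎

Define
$$W_\lambda=S_r^h\prod_{k<n}(M_k+S_{k+1}^2)^{a_k}.$$
Lemmas 1 and 2 give
$$W_\lambda\subset\Big(P_\varpi^h\prod_{k<n}P_{\varpi_k}^{a_k}\Big)^\circ\subset P_\lambda^\circ. \tag{4}$$

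The next two sections prove the key estimate.

**Proposition 3.** $\dim W_\lambda\ge\dim V_\lambda$.

## 4. A Bott–Samelson variety

In $\Bbbk^{2m}$, put $U_{0,l}=\langle f_{l+1},\dots,f_m\rangle$, so that $U_{0,l}^\perp/U_{0,l}=\Bbbk^{2l}$. Let $Z$ parametrize collections of isotropic subspaces $U_{k,l}$, indexed by $(k,l)\in\Pi$ and by $(k,k)$ with $1\le k\le r$, such that
$$\dim U_{k,l}=m+k-l,\qquad U_{k-1,l}\subset U_{k,l},$$
$$U_{k,l}\subset U_{k,l-1}\ \ (k<l),\qquad U_{k,k}/U_{0,k}\in O_k.$$
Write $\mathcal V_{k,l}=U_{k,l}/U_{0,l}$. This is an isotropic subbundle of $\Bbbk^{2l}$ of rank $k$.

The space $U_{k,k}$ is determined by $U_{k-1,k}$. Choose the other spaces in lexicographic order. Each $U_{k,l}$ is then an arbitrary point of the projective line $\mathbb P(U_{k,l-1}/U_{k-1,l})$. Starting from the flag $(U_{0,l})_l$, this step replaces the member $U_{k-1,l-1}$ of the current flag by $U_{k,l}$.

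So $Z$ is a Bott–Samelson variety for $\mathrm{Spin}_{2m}$. The Grassmannian attached to the step $(k,l)$ records $U_{k,l}$ if $l\ge k+2$, and records $U_{k+1,k+1}$ if $l=k+1$. The divisors
$$Z_{k,l}=\{U_{k,l}=U_{k-1,l-1}\},\qquad(k,l)\in\Pi,$$
have simple normal crossings. We identify $\mathfrak n^-$ with an open subset of $Z$ by
$$\mathcal V_{k,l}=\Big\langle e_i+\sum_{j\le l}c_{ij}f_j:\ i\le k\Big\rangle.$$

Let $L_{k,l}$ be the divisor of the Plücker coordinate $e_1^*\wedge\dots\wedge e_k^*$ of $\mathcal V_{k,l}$. Let $\Theta_k$ be the pullback of the divisor of $\mathrm{Pf}_\emptyset$ on $O_k$; in particular $\Theta_1=0$. Then
$$L_{k,k}=2\Theta_k,\qquad L_{k,k+1}=\Theta_k+\Theta_{k+1},\qquad L_{k,l}=L_{k,l-1}+\sum_{i\le k}Z_{i,l}. \tag{5}$$
The first two identities express an extremal Plücker coordinate as a product of two extremal spinor coordinates. For the third, take the determinant of $\mathcal V_{k,l}\to\mathcal V_{k,l-1}$. It is the product over $i\le k$ of the maps $U_{i,l}/U_{i-1,l}\to U_{i,l-1}/U_{i-1,l-1}$, and the $i$-th map has divisor $Z_{i,l}$.

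Put
$$E_k=\sum_{i\le k}Z_{i,k+1}=\Theta_{k+1}-\Theta_k,\qquad E'_k=\sum_{i\le k}\ \sum_{l=k+2}^{m-k}Z_{i,l}.$$
For an integer vector $b=(b_1,\dots,b_{n-1})$ with $0\le b_k\le a_k$, define
$$D_b=D_b(\lambda)=h\Theta_r+\sum_{k<n}\big((a_k-b_k)L_{k,m-k}+2b_k\Theta_{k+1}\big).$$
By (5), $D_b$ is supported on $\bigcup Z_{i,l}$, and
$$D_b=D_0+\sum_{k<n}b_k(E_k-E'_k). \tag{6}$$
By (BS), we have equalities of spaces of rational functions
$$H_b:=H^0(Z,\mathcal O(D_b))=S_r^h\prod_{k<n}M_k^{a_k-b_k}S_{k+1}^{2b_k},\qquad W_\lambda=\sum_bH_b. \tag{7}$$

**Lemma 4.** *We have $\dim W_\lambda\ge\chi_\lambda$, where*
$$\chi_\lambda=\sum_b\ \sum_{J\subset\{k:\,b_k>0\}}(-1)^{|J|}\,\chi\Big(Z,\mathcal O\big(D_b-\textstyle\sum_{k\in J}E_k\big)\Big).$$

*Proof.* Let $Y_b=\bigcap_{b_k>0}E_k$, with $Y_0=Z$. Local equations of the $E_k$ are monomials in disjoint sets of local coordinates, so their Koszul complex resolves $\mathcal O_{Y_b}$.

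Since $2\Theta_{k+1}-E_k=\Theta_k+\Theta_{k+1}$, fact (BS) applies to every term of this complex twisted by $D_b$. Hence the restriction $H_b\to H^0(Y_b,\mathcal O(D_b))$ is surjective, and its rank is the inner sum in $\chi_\lambda$.

Order the vectors $b$ lexicographically. Suppose $b'<b$, with first difference at $k$. Then $b_k>0$. The components of $E_k$ occur neither in $E_j$ for $j\ne k$ nor in $E'_j$ for $j\ge k$. By (6), each of them has coefficient $b_k-b'_k\ge1$ in $D_b-D_{b'}$. Thus
$$\mathcal O(D_b)\cap\mathcal O(D_{b'})\subset\mathcal O(D_b-E_k).$$
All these fractional ideals are locally monomial, so intersection distributes over sums. Consequently
$$\mathcal O(D_b)\cap\sum_{b'<b}\mathcal O(D_{b'})\subset\sum_{k:\,b_k>0}\mathcal O(D_b-E_k).$$
So $H_b\cap\sum_{b'<b}H_{b'}$ restricts to zero on $Y_b$. Adding $H_b$ to $\sum_{b'<b}H_{b'}$ therefore raises the dimension by at least $h^0(Y_b,\mathcal O(D_b))$. Now sum over $b$. ∎

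## 5. The Euler characteristic

We show that $\chi_\lambda=\dim V_\lambda$. All direct images in this section are taken in $K$-theory.

### Three formulas

Let $s_\nu$ be the Schur operation of a partition $\nu$ with at most $k$ parts.

**(a)** For a class $X$ and a line bundle $\xi$,
$$s_\nu(X-\xi)=\sum_{j=0}^k(-\xi)^js_{\nu/1^j}(X).$$
Here $s_{\nu/1^k}=s_{\nu-(1^k)}$ if $\nu_k>0$, and $s_{\nu/1^k}=0$ otherwise.

**(b)** Let $\mathcal E$ be a bundle of rank $k+1$. Let $p$ be the projection from the bundle of hyperplanes $\mathcal H\subset\mathcal E$, and put $\xi=(\mathcal E/\mathcal H)^*$. For a line bundle $\eta$ on the base,
$$p_*s_\nu(\mathcal H^*)=s_\nu(\mathcal E^*),\qquad p_*\big(\Lambda_{-1}(\mathcal H\otimes\eta)\,\xi^j\big)=\eta^j\quad(0\le j\le k),$$
where $\Lambda_{-1}=\sum(-1)^i\Lambda^i$. The first formula is the relative Borel–Weil theorem. For the second, note that $\Lambda^i\mathcal H\otimes\xi^j=\Omega_p^i(i-j)$. By Bott's formula, its direct image is $(-1)^i\delta_{ij}$ for $0\le i,j\le k$.

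**(c)** Let $\pi$ be the blow-up of a smooth variety along a smooth centre of codimension $k$. Let $\gamma$ be the class of the structure sheaf of the centre, and let $\xi$ be the line bundle of the exceptional divisor. Suppose the line bundle $\sigma$ restricts to the determinant of the normal bundle.

The class $(1-\xi^{-1})\xi^j$ is that of $\mathcal O(-j)$ on the exceptional $\mathbb P^{k-1}$-bundle. Its direct image is $\gamma$ for $j=0$, zero for $0<j<k$, and $(-1)^{k-1}\sigma\gamma$ for $j=k$. Together with $\pi_*1=1$ and (a), this gives, for $X$ on the base,
$$\pi_*s_\nu(X-\xi)=s_\nu(X-1)-\gamma\sigma\,s_{\nu/1^k}(X), \tag{8}$$
$$\pi_*\big((1-\xi^{-1})s_\nu(X-\xi)\big)=\gamma\big(s_\nu(X)-\sigma\,s_{\nu/1^k}(X)\big). \tag{9}$$

### Removing one row

For $1\le k\le r$, let $Z^k$ parametrize the $U_{i,l}$ with $i\ge k$. We impose the conditions among these spaces, together with $U_{i,l}\supset U_{0,l}$. Then $Z^1=Z$ and $Z^r=O_r$.

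For $k<r$, the variety $Z^k$ is a tower over $O_k$. It has one $\mathbb P^k$-bundle for each $(k,l)\in\Pi$ and one $\mathbb P^1$-bundle for each $(i,l)\in\Pi$ with $i>k$. So $Z^k\to O_k$ is smooth, and counting gives
$$\dim Z^k=\dim Z^{k+1}+k\qquad(k<n). \tag{10}$$

Put $\sigma_k=\det\mathcal V_{k+1,k+1}^*$ and $\xi_k=(\mathcal V_{k+1,k+1}/\mathcal V_{k,k+1})^*$. Let $\widetilde Z^{k+1}$ parametrize a point of $Z^{k+1}$ together with compatible spaces $U_{k,k}\supset U_{k,k+1}$.

**Lemma 5.** *For $k<r$, the map $\widetilde Z^{k+1}\to Z^{k+1}$ is a blow-up as in (c), with $\sigma=\sigma_k$ and $\xi=\xi_k$.*

*Proof.* The map is a smooth base change of $\widetilde O\to O_{k+1}$, where $\widetilde O$ is the $\mathbb P^k$-bundle over $O_k$ of pairs $U_{k,k}\supset U_{k,k+1}$. Write $\Sigma=\mathcal V_{k+1,k+1}$, $\mathcal H=\mathcal V_{k,k+1}$ and $f=f_{k+1}$.

The section $(f,\cdot)$ of $\Sigma^*$ vanishes on $\{f\in\Sigma\}\cong O_k$, which has codimension $k$. Its derivative there sends an alternating form $\omega$ on $\Sigma$ to $\omega(f,\cdot)$. So its zero scheme is smooth with normal bundle $(\Sigma/f)^*$, whose determinant is $\sigma_k$.

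The variety $\widetilde O$ is integral and closed in the bundle of hyperplanes of $\Sigma$. On it we have $\mathcal H\subset\Sigma\cap f^\perp$, with equality generically. Since $\dim\widetilde O=\dim O_{k+1}$, it is the closure of the graph of $\Sigma\mapsto\Sigma\cap f^\perp$. This closure is the blow-up of the zero scheme. The exceptional ideal is the image of $(f,\cdot):\Sigma/\mathcal H\to\mathcal O$, so it is $\xi_k^{-1}$. ∎

Put $\mathcal U_k=\mathcal V_{k,m-k}$ for $k\le n$, and $\ell_k=\det\mathcal U_k^*$. For $k<n$, define on $Z^k$ the class
$$\Phi_k=\ell_k^{a_k}+(1-\xi_k^{-1})\sum_{b=1}^{a_k}\ell_k^{a_k-b}\sigma_k^b.$$
By (5), on $Z$ we have $\xi_k=\mathcal O(E_k)$ and $\sigma_k=\mathcal O(2\Theta_{k+1})$. Therefore
$$\chi_\lambda=\chi\Big(Z,\ \mathcal O_{O_r}(h)\prod_{k<n}\Phi_k\Big). \tag{11}$$

Let $\mu^k=(\lambda_1-\lambda_k,\dots,\lambda_{k-1}-\lambda_k,0)$.

**Lemma 6.** *For $k<n$, the direct image of $s_{\mu^k}(\mathcal U_k^*)\,\Phi_k$ under $Z^k\to Z^{k+1}$ is $s_{\mu^{k+1}}(\mathcal U_{k+1}^*)$.*

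*Proof.* Factor the map as $Z^k\to Z'\to\widetilde Z^{k+1}\to Z^{k+1}$, where the first arrow forgets $U_{k,m-k}$. Put $X=\mathcal U_{k+1}^*+1$ and
$$\eta_l=(\mathcal V_{k+1,l}/\mathcal V_{k,l})^*\qquad(k+1\le l\le m-k-1).$$
In particular $\eta_{k+1}=\xi_k$. Let $\nu$ have at most $k$ parts.

*First arrow.* This is the bundle of hyperplanes in $U_{k,m-k-1}/U_{0,m-k}$, a bundle of class $\mathcal V_{k,m-k-1}+1$. By (b), it sends $s_\nu(\mathcal U_k^*)$ to $s_\nu(X-\eta_{m-k-1})$. By (a), this is a polynomial of degree at most $k$ in $\eta_{m-k-1}$, with coefficients from $Z^{k+1}$.

*Second arrow.* Over $\widetilde Z^{k+1}$, form the product of the bundles of hyperplanes $\mathcal V_{k,l}\subset\mathcal V_{k+1,l}$ for $k+2\le l\le m-k-1$. In this product, $Z'$ is the zero scheme of the maps
$$\mathcal V_{k,l}\to\mathcal V_{k+1,l-1}/\mathcal V_{k,l-1}.$$
There are $k$ equations for each factor $\mathbb P^k$, and $\dim Z'=\dim Z^{k+1}$ by (10). So the section is regular, and
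$$[\mathcal O_{Z'}]=\prod_l\Lambda_{-1}(\mathcal V_{k,l}\otimes\eta_{l-1}).$$
Push forward along the factors in decreasing order of $l$. By (b), each step replaces $\eta_l$ by $\eta_{l-1}$. Thus the direct image of $s_\nu(\mathcal U_k^*)$ on $\widetilde Z^{k+1}$ is $s_\nu(X-\xi_k)$.

*Third arrow.* Write $a=a_k$, $\sigma=\sigma_k$ and $\nu(j)=\mu^k+(j^k)$. Then $s_{\mu^k}(\mathcal U_k^*)\ell_k^j=s_{\nu(j)}(\mathcal U_k^*)$. Put $x_j=s_{\nu(j)}(X)$ for $j\ge0$, and $x_{-1}=0$. The last part of $\mu^k$ is zero, so $s_{\nu(j)/1^k}(X)=x_{j-1}$ for all $j\ge0$. By (8) and (9), the direct image we want is
$$s_{\nu(a)}(X-1)+\gamma\Big(-\sigma x_{a-1}+\sum_{b=1}^a\big(\sigma^bx_{a-b}-\sigma^{b+1}x_{a-b-1}\big)\Big).$$
The expression multiplying $\gamma$ telescopes to zero. Finally, $\nu(a)=\mu^{k+1}$ and $X-1=\mathcal U_{k+1}^*$. ∎

*Proof of Proposition 3.* Since $\mu^1=0$, formula (11) and Lemma 6 give
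$$\chi_\lambda=\chi\big(Z^n,\ \mathcal O_{O_r}(h)\,s_{\mu^n}(\mathcal U_n^*)\big).$$

If $m=2n$, then $Z^n=O_n=\mathcal F_\varpi$, and $\mathcal U_n$ is its tautological bundle $U_n$.

If $m=2n+1$, then $Z^n=\widetilde Z^{n+1}$ and $\mathcal U_n^*=\Sigma^*-\xi_n$, where $\Sigma$ is tautological on $O_{n+1}$. By (8), the direct image of $s_{\mu^n}(\mathcal U_n^*)$ on $O_{n+1}$ is $s_{\mu^n}(\Sigma^*-1)$. Intersecting with $V\subset\Bbbk^{2n+2}$ identifies $O_{n+1}$ with $\mathcal F_\varpi$, and it identifies the class $\Sigma-1$ with $U_n$.

In both cases,
$$\chi_\lambda=\chi\big(\mathcal F_\varpi,\ \mathcal L_{h\varpi}\,s_{\mu^n}(U_n^*)\big)=\chi(G/B,\mathcal L_\lambda)=\dim V_\lambda.$$
Now apply Lemma 4. ∎

## 6. Proof of Theorem A

Proposition 3 and (4) give
$$P_\lambda=P_\varpi^h\prod_{k<n}P_{\varpi_k}^{a_k}\qquad(\lambda_n\ge0).$$
For odd $m$, this is (2). For $m=2n$, the diagram automorphism gives the corresponding formula for $\lambda_n\le0$. Since $\varpi_{n-1}=\omega_{n-1}+\omega_n$, it remains to show that $P_{\varpi_{n-1}}=P_{\omega_{n-1}}P_{\omega_n}$.

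Put $k=n-1$. By symmetry, $P_{\omega_{n-1}}$ contains the space $S'_n$ obtained from $S_n$ by replacing each $c_{i,n}$ by $c_{i,n+1}$. We claim that $M_k\subset S_nS_n'$.

Consider the variety of triples $(U,\Sigma,\Sigma')$, where $U\in OG(k,2k+4)$ and $\Sigma,\Sigma'\supset U$ are maximal isotropic spaces in the family opposite to $O_{k+2}$. It is a $\mathbb P^1\times\mathbb P^1$-bundle over $OG(k,2k+4)$. Comparing degrees on the fibres and weights at a fixed point gives
$$\mathcal O(1,1)=\det U^*\otimes\mathcal O(\delta),\qquad\delta=\{\Sigma=\Sigma'\}.$$
Apply (BS) to a reduced word for the longest element followed by the appropriate spin node. It shows that every section of $\mathcal O(1,1)$ is bilinear in the spinor coordinates of $\Sigma$ and $\Sigma'$.

Over the affine space $A'=0$, take
$$\Sigma=U+\Big\langle f_{k+2},\ e_{k+1}-\sum_{i\le k}c_{i,k+1}f_i\Big\rangle,$$
and define $\Sigma'$ by exchanging $k+1$ and $k+2$. Their spinor coordinates span $S_n$ and $S'_n$. The equation of $\delta$ vanishes nowhere on this affine space, so it is constant there. This proves the claim.

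The definition of $\tau_t$ gives $(S_n')^\circ=S_n$. Hence $(S_nS_n')^\circ\supset M_k+S_n^2=W_{\varpi_k}$. By Proposition 3, $\dim S_nS'_n\ge\dim P_{\varpi_k}$, as required. ∎

## 7. Strong F-regularity

By Theorem A, $P=\bigoplus_\lambda P_\lambda$ is a finitely generated domain. Write $1_\lambda$ for the constant polynomial $1\in P_\lambda$. Let $N=|\Pi|$, and let $\rho$ be the half-sum of the positive roots.

**Proposition 7.** *In characteristic $p>0$, the ring $P$ is strongly $F$-regular.*

The product of minors used below is modelled on the splittings of maximal multiplicity in [LMP, LT]. Passing from such splittings to initial forms is the idea of [Ha].

*Proof.* **Step 1: the trace map.** Let $q=p^e$. Choose polynomial coordinates on the big cell, centred at $o$, whose linear terms are the $c_{ij}$. In these coordinates the trace of Frobenius is the $q^{-1}$-linear map
$$\kappa(x^u)=x^{(u+\mathbf 1)/q-\mathbf 1},$$
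which is zero when the exponent is not integral.

The canonical bundle of $G/B$ is $\mathcal L_{-2\rho}$, so $\kappa(R_{q\lambda+2(q-1)\rho})\subset R_\lambda$. The formula shows that $\kappa(\mathrm{in}f)$ is either zero or $\mathrm{in}\,\kappa(f)$. Therefore
$$\kappa(P_{q\lambda+2(q-1)\rho})\subset P_\lambda. \tag{12}$$

**Step 2: a product of minors.** For $1\le d\le m-2$, put $k=\lfloor(m-d)/2\rfloor$ and
$$\Delta_d=\det(c_{i,j+d})_{1\le i,j\le k},\qquad\Delta=\prod_d\Delta_d.$$
Give $c_{ij}$ the weight $(j-i)^2$. The term of $\Delta_d$ indexed by a permutation $\pi$, if nonzero, has weight $kd^2+\sum_i(\pi(i)-i)^2$. So the diagonal term is the unique term of least weight.

Hence the term of least weight in $\Delta$ is $\prod_{(i,j)\in\Pi}c_{ij}$. As $\Delta$ is homogeneous of degree $N$, we get $\kappa(\Delta^{q-1})=1$.

**Step 3: for large $q$, $\Delta^{q-1}$ lies in $W_{(2q-3)\rho}$.** The minor $\Delta_d$ is a Plücker coordinate of $\mathcal V_{k,k+d}$. So $\Delta\in H^0(Z,\mathcal O(D))$, where
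$$D=\sum_{k<n}(L_{k,m-k}+L_{k,m-k-1})+\varepsilon L_{n,n+1}$$
and $\varepsilon=m-2n$; the last term is absent for even $m$. Since $\rho=\sum_{k<n}\varpi_k+\varepsilon\varpi$, formula (5) gives $D_0(2\rho)-D=\sum_{l>n}Z_{i,l}$, the sum being over $(i,l)\in\Pi$. By (6),
$$D_b((2q-3)\rho)-(q-1)D=(q-1)\sum_{l>n}Z_{i,l}+\sum_{k<n}b_k(E_k-E'_k)-D_0(\rho).$$

Let $a$ be the largest coefficient of $D_0(\rho)$, and take $b_k=2^ka$. For $k<n$, the coefficient of $Z_{i,k+1}$ on the right is at least $b_k-\sum_{j<k}b_j-a=a$. For large $q$, the remaining coefficients are positive and $b_k\le2q-3$. So the divisor is effective, and (7) gives the assertion.

**Step 4: the splitting.** Among forms of degree $(q-1)N$, the kernel of $\kappa$ is a hyperplane. It is $\tau_t$-stable, because the trace map is intrinsic and $\tau_t$ preserves the volume form.

By Steps 2 and 3 and by (4), the part of $P^\circ_{(2q-3)\rho}$ of this degree is not contained in the hyperplane. The same therefore holds for $P_{(2q-3)\rho}$. Choose $g\in P_{(2q-3)\rho}$ with $\kappa(g)=1$.

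Define $\phi:P\to P$ by $\phi(f)=\kappa(gf)\in P_\lambda$ for $f\in P_{q\lambda+\rho}$, and by zero in all other degrees. By (12), this is a well-defined $q^{-1}$-linear map, and $\phi(1_\rho)=1$.

The space $P_\rho$ contains all linear forms, and $1_\rho=\prod_i1_{\omega_i}$. So $P[1_\rho^{-1}]$ is a Laurent polynomial ring over $\Bbbk[\mathfrak n^-]$, and in particular it is regular. An $F$-finite domain is strongly $F$-regular if it becomes regular after inverting an element that some $q^{-1}$-linear map sends to $1$ [HH, §3]. ∎

## 8. Proof of Theorem B

Let $I$ be the support of $\lambda$. By (2), $Y$ has homogeneous coordinate ring $P[\lambda]=\bigoplus_{d\ge0}P_{d\lambda}$. Also by (2), a Segre–Veronese embedding identifies $Y$ with the closure of the image of $\mathfrak n^-$ in $\prod_{i\in I}\mathbb P(V^a_{\omega_i})$.

This shows that $Y$ depends only on $I$. It also gives the morphisms in part 4, and line bundles $\mathcal L_\mu$ for all $\mu\in\sum_{i\in I}\mathbb Z\omega_i$. The multihomogeneous coordinate ring has graded pieces $P_\mu$, of dimension $\dim V_\mu$. Comparing Hilbert polynomials gives
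$$\chi(Y,\mathcal L_\mu)=\chi(\mathcal F_\lambda,\mathcal L_\mu)\quad\text{for all such }\mu. \tag{13}$$

**Flatness.** Let $R^{\ge s}_{\mu}$ be the space of sections vanishing to order at least $s$ at $o$. The Rees algebra
$$\mathcal R=\bigoplus_{d\ge0}\bigoplus_{s\in\mathbb Z}t^{-s}R_{d\lambda}^{\ge s}$$
is flat over $\Bbbk[t]$, and $\mathcal R/t\mathcal R=P[\lambda]$. By the graded Nakayama lemma, $\mathcal R$ is generated in degree $d=1$. So $\operatorname{Proj}\mathcal R$ is a flat projective family with special fibre $Y$ and all other fibres $\mathcal F_\lambda$.

**Singularities.** In characteristic $p$, the ring $P[\lambda]$ is a direct summand of $P$. It is therefore strongly $F$-regular, hence normal and Cohen–Macaulay [HH]. Consequently $Y$ is globally $F$-regular [Sm2].

In characteristic $0$, choose a rational basis of $R_\lambda$ with linearly independent initial forms. For almost all $p$, it reduces to such a basis in characteristic $p$. These initial forms generate a flat model of $P[\lambda]$ over some $\mathbb Z[1/M]$. By Theorem A, its fibre at almost every $p$ surjects onto the ring $P[\lambda]$ of characteristic $p$. The Hilbert functions agree, so this is an isomorphism.

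Thus $P[\lambda]$ has strongly $F$-regular type. By [Sm1] it has rational singularities, so it is normal and Cohen–Macaulay. Hence $Y$ has rational singularities too.

**The canonical sheaf.** We use the Hilbert function argument of Stanley [St]. Put $\mathcal K=\omega_Y\otimes\mathcal L_{2\rho_\lambda}$. Serre duality on $Y$ and on $\mathcal F_\lambda$, together with (13), gives
$$\chi(Y,\mathcal K\otimes\mathcal L_\mu)=\chi(Y,\mathcal L_\mu).$$
The weight $2\rho_\lambda$ has support $I$, and $P[2\rho_\lambda]$ is Cohen–Macaulay. So $\mathcal L_{-2\rho_\lambda}$ has cohomology only in top degree. By duality, $h^0(\mathcal K)=\chi(\mathcal K)=1$.

Since $\mathcal K$ is torsion-free, a nonzero section gives an injection $\mathcal O_Y\to\mathcal K$. The two sheaves have the same Hilbert polynomial, so this is an isomorphism. This proves part 3. In characteristic $0$, rational Gorenstein singularities are canonical, which completes part 2.

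**Cohomology.** For dominant $\mu$ supported in $I$, the bundle $\mathcal L_\mu$ is nef. Nef line bundles on a globally $F$-regular variety have no higher cohomology [Sm2]. In characteristic $0$, the same vanishing follows from the Kawamata–Viehweg theorem, since $Y$ is a canonical Fano variety. By (13), $h^0(Y,\mathcal L_\mu)=\dim V_\mu$. So the inclusion $P_\mu\subset H^0(Y,\mathcal L_\mu)$ is an equality. ∎

## 9. Proof of Theorem C

The stated relations hold in $V_\lambda^a$, because the annihilator of $v_\lambda$ is $B$-stable. View $S(\mathfrak n^-)$ as the algebra of differential operators with constant coefficients on $\mathfrak n^-$. By duality, it suffices to prove the following.

> If a polynomial $f$ has degree at most $\langle\lambda,\alpha^\vee\rangle$ on every $G^a$-translate of every root line $\Bbbk f_\alpha$, then $f\in P_\lambda$.

Let $Y=\mathcal F^a_\rho$. It contains $\mathfrak n^-$ as the open set $1_\rho\ne0$. By Theorem B, $Y$ is normal and $P_\lambda=H^0(Y,\mathcal L_\lambda)$. So it suffices to show that the rational section $f\cdot1_\lambda$ has no pole along any prime divisor $D\subset Y\setminus\mathfrak n^-$. Let $\widetilde T=T\times\mathbb G_m$, where $\mathbb G_m$ acts through the PBW grading.

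**Step 1: the smooth locus of $Y$ consists of finitely many $G^a$-orbits, each containing a $\widetilde T$-fixed point.**

Over $\Bbbk[[t]]$, the family of §8 lies in $\mathbb P(\mathcal M)$, where $\mathcal M=\sum_st^sV_{\rho,\le s}[[t]]$. By Hensel's lemma, a smooth point of $Y$ is the specialization of some
$$x\in(G/B)\big(\Bbbk((t))\big)=(G/B)\big(\Bbbk[[t]]\big).$$
The Bruhat decomposition modulo $t$ gives $x=gwo$. Here $w$ lies in the Weyl group, and $g$ lies in the Iwahori group $\exp(t\mathfrak n^-[[t]])\,B(\Bbbk[[t]])$.

This group preserves $\mathcal M$ and acts on $\mathcal M/t\mathcal M=V^a_\rho$ through $G^a$. The point $wo$ specializes to the line spanned by the class of an extremal weight vector, which is $\widetilde T$-fixed. This proves Step 1.

**Step 2: the closure of some root line meets $D$ transversally.**

Since $Y$ is normal, Step 1 shows that $D$ has a dense $G^a$-orbit containing a $\widetilde T$-fixed point $y$. Both $Y$ and $D$ are smooth at $y$, and no other boundary divisor passes through $y$.

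Choose $\widetilde T$-eigenfunctions near $y$ that vanish at $y$ and restrict to local coordinates on $D$. They cut out a $\widetilde T$-stable curve $\ell$, smooth at $y$ and transversal to $D$. The weights $(-\alpha,1)$ of $\widetilde T$ on $\mathfrak n^-$ are pairwise non-proportional. So the only stable irreducible curves in $\mathfrak n^-$ are the root lines. Hence $\ell=\overline{\Bbbk f_\alpha}$ for some $\alpha$, with $y$ as its point at infinity.

**Step 3: $1_\lambda|_\ell$ vanishes at $y$ to order at least $\langle\lambda,\alpha^\vee\rangle$.**

It suffices to find an element of $P_\lambda$ of degree $\langle\lambda,\alpha^\vee\rangle$ on $\Bbbk f_\alpha$. By taking products, we may assume that $\lambda$ is fundamental. If the pairing is $0$ or $1$, use a constant or a linear form. Otherwise the pairing is $2$, $\lambda=\varpi_k$, and there are two cases.

- If $\alpha=\epsilon_i+\epsilon_j$ with $i<j\le k$, use the minor $c_{ij}^2\in M_k$.
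- If $m$ is odd and $\alpha=\epsilon_i$ with $i\le k$, use the Plücker coordinate $-y_{ii}=\sum_{k<s\le r}c_{is}c_{i,m+1-s}$. It contains the term $c_{i,n+1}^2$.

By the hypothesis on $f$, the restriction of $f\cdot1_\lambda$ to $g\ell$ is now regular at $gy$ for every $g\in G^a$. These curves are transversal to $D$ at a dense set of points. So there is no pole along $D$. ∎

## 10. Failure of the complete intersection property

**Proposition 8.** *In characteristic $0$ and for $m\ge7$, the variety $\mathcal F^a_{\omega_2}$ is not a local complete intersection.*

*Proof.* Take $k=2$ in §3 and put $d=m-4\ge3$. Write $c=c_{12}$, and let $u,v\in\Bbbk^d$ be the rows of $A$. Let $(\ ,\ )$ be the symmetric form attached to $\beta_2$. By Lemma 1, $P_{\omega_2}$ contains the components of
$$1,\ c,\ c^2,\quad u,\ v,\ cu,\ cv,\quad u\wedge v,\quad(u,u),\ (u,v),\ (v,v).$$
These are $\binom m2$ linearly independent polynomials, so they form a basis.

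On the affine chart where the coordinate $(u,u)$ is nonzero, put
$$\theta=\frac{(u,v)}{(u,u)},\qquad x=\frac u{(u,u)},\qquad y=cx,\qquad\eta=x\wedge v.$$
Write $\iota$ for contraction. The quotients of $1,\ c,\ c^2,\ v,\ cv,\ (v,v)$ by $(u,u)$ are, respectively,
$$(x,x),\quad(x,y),\quad(y,y),\quad\iota_x\eta+\theta x,\quad\iota_y\eta+\theta y,\quad(\eta,\eta)+\theta^2.$$
Adding a multiple of $x$ to $v$ changes $\theta$ freely and fixes $x,y,\eta$. So the chart is $\mathbb A^1\times\mathcal C$, where
$$\mathcal C=\overline{\{(x,cx,x\wedge v)\}}\subset\Bbbk^d\oplus\Bbbk^d\oplus\Lambda^2\Bbbk^d.$$

The cone $\mathcal C$ lies in no hyperplane. It has dimension $2d$, hence codimension $\binom d2$. Its ideal contains the components of $x\wedge y$ and $x\wedge\eta$, which are $\binom d2+\binom d3$ linearly independent quadrics. So at the vertex the ideal needs more generators than its codimension. ∎
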